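\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\Ein}{\EE_{\rm in}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}[1]{\smallskip\noindent{\sl Proof of #1.} }
\newcommand{\step}[1]{\smallskip\noindent{\sl #1} }

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Inelastic Boltzmann equations for hard spheres: sharp conditions
for uniqueness and for cooling in finite time}
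\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spatially homogeneous Boltzmann equation for inelastic hard
spheres, for the general collision rates of Mischler, Mouhot and Rodriguez
Ricard, which may depend on the kinetic energy of the solution. Solutions
exist for every initial measure of finite energy. For dissipative rates we
prove uniqueness as soon as the initial mass outside the ball of radius $R$ is
$o(R^{-3})$, with no smoothness of the datum and no Lipschitz dependence on the
energy. We show by an example that $o(R^{-3})$ cannot be replaced by
$O(R^{-3})$. For scale invariant Lipschitz rates, finite energy is enough,
except in a degenerate case where uniqueness may fail. We prove that the energy
tends to zero whenever the dissipation rate is positive. Under a uniform
non-degeneracy condition we determine the cooling rate and give a necessary and
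sufficient condition for cooling in finite time. In particular Haff's law holds
for all data of finite energy, without weak inelasticity.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper deals with a freely cooling, spatially homogeneous gas of inelastic
hard spheres. The distribution $f_t$ of the velocities $v\in\R^N$, $N\ge2$, is
a probability measure which solves
\begin{equation}\label{eq}
\partial_t f=Q(f,f),\qquad f_0=\fin .
\end{equation}
The collision rate may depend on the relative velocity of the particles and on
the kinetic energy $\EE(t)$ of $f_t$. In the latter case it is called
\emph{coupled}. We ask for which data (\ref{eq}) is well posed, and how fast
$\EE(t)$ decreases. We refer to \cite{Haff,BP,BCG} for the physical background.

\smallskip
The Cauchy theory in this generality is due to Mischler, Mouhot and Rodriguez
Ricard \cite[Theorems 1.2 and 1.4]{MMR}. They construct solutions for data in
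$L^1_3$ and prove uniqueness for non-coupled rates. For two classes of
non-coupled rates they indicate how to reach data in $L^1_2$, as was done for
elastic collisions in \cite{MW} (see \cite{LM} for measures). For coupled rates
their uniqueness theorem requires a restitution coefficient which is a
Lipschitz function of the energy alone, and a datum in $BV_4\cap L^1_5$. We
know of no later improvement of this statement. They also show that
$\EE(t)\to0$ when the dissipation rate $\Delta$ is positive and satisfies one
of two further assumptions, and they expect positivity alone to be enough
\cite[proof of Proposition 5.1]{MMR}. Finally, they prove that the energy
vanishes in finite time if $\Delta\ge c\,\EE^\delta$ with $\delta<-1/2$, and
that it does not in two situations in which $\Delta$ is bounded.

\smallskip
The cooling rate has been studied for particular models. For a constant
restitution coefficient, Haff's law $\EE(t)\asymp t^{-2}$ was proved by
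Mischler and Mouhot \cite{MM} for data in $L^p$, $p>1$. Alonso and Lods
\cite{AL1} extended it to coefficients depending on the impact velocity. In
\cite{AL2} they replaced the $L^p$ bound by finite entropy for a class of
non-constant coefficients, and they treated all data of finite energy in a
weakly inelastic regime. Rey \cite{Rey} found the cooling law for a constant
coefficient and a collision frequency multiplied by $\EE^{-a}$, again for data
in $L^p$. For a one-dimensional model, Alonso, Bagland, Cheng and Lods
\cite{ABCL} obtained the optimal rate for measure solutions.

\smallskip
Here we find the decay of the datum which is needed for uniqueness, and we
prove the cooling law for general rates and all data of finite energy. The
proofs rest on three ideas.

\smallskip
(i) We compare two solutions \emph{at equal energy} rather than at equal time.
They then have the same collision rate, so that its regularity in $\EE$ plays
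no role. This is the device which gives uniqueness for a scalar equation
$x'=F(x)$ with $F$ continuous and non-vanishing. We conclude by an argument of
Nagumo type.

\smallskip
(ii) For scale invariant rates we use a dual Lipschitz norm and couple the
collisions by rotations. The coupling goes back to Tanaka \cite{Tan}, and
Norris \cite{Nor} used such norms for elastic hard spheres with a moment of
order $p>2$. We observe that inelasticity damps the gradient of the test
function, which allows us to reach $p=2$.

\smallskip
(iii) We measure all moments against the \emph{first} one. It obeys a closed
differential inequality from below, valid for every collision rule. This
replaces the $L^p$ and entropy estimates of \cite{MM,AL1,AL2,Rey}. Lower bounds
on moments are also the basis of the one-dimensional result of \cite{ABCL}.

\subsection{The collision operator}

We use the framework of \cite{MMR}. Let $\BB$ be the closed unit ball of
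$\R^N$, $u=v-v_*$ and $\hat u=u/|u|$. The outcomes of a collision which
conserves momentum and does not increase energy are
\[
v'=\frac{v+v_*}2+\frac{|u|}2\,z,\qquad v'_*=\frac{v+v_*}2-\frac{|u|}2\,z,
\qquad z\in\BB,
\]
and the energy lost is $(1-|z|^2)|u|^2/2$. The collision rate is
$|u|\,b(\EE,u;dz)$, where $b=\alpha(\EE)\,\beta(\EE,u;dz)$ and
$\beta(\EE,u;\cdot)$ is a probability measure on $\BB$. With the usual notation
$\varphi'=\varphi(v')$, $\varphi_*=\varphi(v_*)$,
$\varphi'_*=\varphi(v'_*)$, we set
\begin{align*}
K_\EE\varphi(v,v_*)&=\int_\BB(\varphi'+\varphi'_*-\varphi-\varphi_*)\,
\beta(\EE,u;dz),\\
\langle Q_\EE(f,f),\varphi\rangle&=\frac{\alpha(\EE)}2\iint|u|\,K_\EE\varphi\;
f(dv)\,f(dv_*).
\end{align*}
In (\ref{eq}), $Q(f,f)$ stands for $Q_{\EE(f)}(f,f)$, with
$\EE(f)=\int|v|^2f(dv)$. The choice $\varphi=|v|^2$ leads to the dissipation
functional and the dissipation rate
\[
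D_\EE(f)=\iint|u|^3\Delta(\EE,u)\,f(dv)f(dv_*),\qquad
\Delta(\EE,u)=\frac14\int_\BB(1-|z|^2)\,b(\EE,u;dz).
\]

For a signed measure $h$ and $p\ge0$ we write
$\|h\|_p=\int(1+|v|^p)\,|h|(dv)$. We denote by $\PP_p$ the set of probability
measures $f$ such that $M_p(f)=\int|v|^pf(dv)$ is finite. Except in
Sections~\ref{sec:est} and~\ref{sec:frozen}, the datum satisfies
\begin{equation}\label{datum}
\fin\in\PP_2,\qquad\int v\,\fin(dv)=0,\qquad\Ein:=\EE(\fin)>0 .
\end{equation}

\subsection{Assumptions on the collision rate}

The following three assumptions are made throughout the paper.
\begin{itemize}
\item The function $\alpha:(0,\infty)\to(0,\infty)$ is continuous, and
$(\EE,u)\mapsto\beta(\EE,u;\cdot)$ is narrowly continuous on
$(0,\infty)\times(\R^N\setminus\{0\})$.
\item The measure $\beta(\EE,-u;\cdot)$ is the image of $\beta(\EE,u;\cdot)$
under $z\mapsto-z$. Hence $K_\EE\varphi$ is symmetric in $(v,v_*)$.
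\item The quantity
\[
\theta(\EE):=\inf_{u\neq0}\int_\BB\big(1-(\hat u\cdot z)^2\big)\,\beta(\EE,u;dz)
\]
is bounded away from zero on compact subsets of $(0,\infty)$.
\end{itemize}
The first two are those of \cite{MMR}. The third follows from the angular
spreading property assumed there.

In the main examples, $b$ is the image of a measure
$\tilde b(\EE,|u|,\hat u\cdot\sigma)\,d\sigma$ on $\Sph^{N-1}$ under
\begin{equation}\label{visco}
\sigma\mapsto z=\frac{1-e}2\,\hat u+\frac{1+e}2\,\sigma ,
\end{equation}
where $e=e(\EE,|u|,\hat u\cdot\sigma)\in[0,1]$ is the restitution coefficient.
Then
\begin{equation}\label{visco2}
1-|z|^2=\frac{1-e^2}2\,(1-\hat u\cdot\sigma),\qquad
1-(\hat u\cdot z)^2\ge\frac12\,(1-|\hat u\cdot\sigma|).
\end{equation}
We call such a rate \emph{isotropic} if $\tilde b=1/|\Sph^{N-1}|$ and $e$ does
not depend on $\sigma$. In that case $\alpha=1$, $\Delta=(1-e^2)/8$, and
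$\theta$ is bounded below by a constant depending only on $N$.

We keep the names of two assumptions of \cite{MMR}. The second is slightly
weakened, since we allow $\Delta$ to vanish at $u=0$.
\begin{itemize}
\item[\bf H1.] The rate is of the form (\ref{visco}) with $\tilde b$ bounded and
$e=e(\EE)$. The maps $\EE\mapsto e(\EE)$ and
$\EE\mapsto\tilde b(\EE,|u|,\cdot)\in L^1(\Sph^{N-1})$ are locally Lipschitz,
uniformly in $u$.
\item[\bf H2.] $\Delta(\EE,u)>0$ for all $\EE>0$ and $u\ne0$.
\end{itemize}
Our uniqueness results use one of the next two assumptions.
\begin{itemize}
\item[\bf HU.] For each $\EE_0>0$, either

(a) $\Delta(\EE_0,u)>0$ for all $u\neq0$, or

(b) $\sup_u\Delta(\EE,u)=O(\EE_0-\EE)$ as $\EE\uparrow\EE_0$.
\item[\bf HS.] For $r>0$ and $\mathcal R\in SO(N)$, the measure
$\beta(\EE,r\mathcal Ru;\cdot)$ is the image of $\beta(\EE,u;\cdot)$ under
$\mathcal R$. Moreover, for each compact $I\subset(0,\infty)$ there is $L_I$
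such that, for $\EE,\EE'\in I$ and $\phi$ Lipschitz on $\BB$,
\[
\Big|\int_\BB\phi(z)\,\big(b(\EE,u;dz)-b(\EE',u;dz)\big)\Big|
\le L_I\,|\EE-\EE'|\,\big(\|\phi\|_\infty+{\rm Lip}\,\phi\big).
\]
\end{itemize}
Clearly {\bf H2} implies {\bf HU}. So does {\bf H1}: by (\ref{visco2}),
alternative (a) holds if $e(\EE_0)<1$ and (b) holds if $e(\EE_0)=1$. Assumption
{\bf H1} implies {\bf HS} when $\tilde b$ does not depend on $|u|$. Under
{\bf HS}, $\Delta=\Delta(\EE)$ is a locally Lipschitz function of the energy
alone, so that {\bf HU} holds too.

For the cooling law we need non-degeneracy down to zero energy.
\begin{itemize}
\item[\bf HN.] $\theta_0:=\inf_{0<\EE\le1}\theta(\EE)>0$.
\end{itemize}
This holds for sticky particles ($z=0$). By (\ref{visco2}) it also holds, for
every $e$, if $\tilde b/\alpha$ is bounded or is a fixed function of
$\hat u\cdot\sigma$. It is satisfied in both cases of
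\cite[Theorem 1.4 (iv)]{MMR}.

\subsection{Statement of the main results}

\begin{defin}\label{def}
Let $J=[0,T]$ or $J=[0,T)$. A solution of (\ref{eq}) on $J$ is a map
$t\mapsto f_t\in\PP_2$, continuous for $\|\cdot\|_2$, such that
$\EE(t):=\EE(f_t)>0$, such that $\|f_t\|_3$ is integrable on compact subsets of
$J\setminus\{0\}$, and such that
\begin{equation}\label{weak}
\langle f_t,\varphi\rangle=\langle\fin,\varphi\rangle
+\int_0^t\langle Q_{\EE(s)}(f_s,f_s),\varphi\rangle\,ds
\end{equation}
for all $t\in J$ and all bounded Borel functions $\varphi$. The interval of
existence of a maximal solution is denoted by $[0,T_c)$.
\end{defin}

This class contains the class $C([0,T];L^1_2)\cap L^\infty(0,T;L^1_3)$ of
\cite{MMR}. By dominated convergence, every solution conserves momentum and
satisfies
\begin{equation}\label{energy}
\EE(t)+\int_0^tD_{\EE(s)}(f_s)\,ds=\Ein .
\end{equation}

\begin{theo}\label{th:cauchy}
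Let $\fin$ satisfy (\ref{datum}).
\begin{itemize}
\item[(i)] There is a maximal solution. For any maximal solution, either
$T_c=\infty$ or $\EE(t)\to0$ as $t\to T_c$. For $p\ge2$ and $T<T_c$,
$t^{p-2}\|f_t\|_p$ is bounded on $(0,T]$. If $\fin\in L^1$, then $f_t\in L^1$
for all $t$.
\item[(ii)] If the rate does not depend on the energy, the maximal solution is
unique and $T_c=\infty$.
\item[(iii)] Under {\bf HU}, hence under either {\bf H1} or {\bf H2}, the
maximal solution is unique provided that
\begin{equation}\label{tail}
\fin(\{|v|>R\})=o(R^{-3})\quad\hbox{as }R\to\infty .
\end{equation}
This holds in particular if $\fin\in\PP_3$.
\item[(iv)] Under {\bf HS}, the maximal solution is unique if $\Delta(\Ein)>0$.
If $\Delta(\Ein)=0$, it is unique provided that $\fin\in\PP_q$ for some $q>2$.
\end{itemize}
\end{theo}

One would like to have uniqueness for all data of finite energy under {\bf H2},
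or at least under {\bf H1}. Both statements are false.

\begin{theo}\label{th:sharp}
\begin{itemize}
\item[(i)] Let $\fin=c_N(1+|v|^2)^{-(N+3)/2}$, normalized to have mass one, so
that $\fin(\{|v|>R\})=O(R^{-3})$. There is an isotropic rate, whose restitution
coefficient is a $C^\infty$ function of $(\EE,u)$ with values in $[1/2,1)$, for
which (\ref{eq}) has two distinct solutions. This rate satisfies {\bf H2}.
\item[(ii)] There are a function $\fin$ satisfying (\ref{datum}) and an
isotropic rate satisfying {\bf H1} and {\bf HS}, with $e(\Ein)=1$, for which
(\ref{eq}) has two distinct solutions.
\end{itemize}
\end{theo}

\begin{rems}\rm
1. Theorem \ref{th:cauchy} (iii) gives uniqueness under {\bf H2} in the whole
class $L^1_3$ for which existence was proved in \cite{MMR}. The datum of Theorem
\ref{th:sharp} (i) is smooth and lies in $L^1_q$ for all $q<3$. Thus the
exponent $3$ is optimal.

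\smallskip
2. All the solutions of Theorem \ref{th:sharp} are functions and satisfy the
energy identity (\ref{energy}). They are therefore of a different nature from
the solutions with increasing energy of the elastic equation \cite{LW}.
\end{rems}

We now turn to the cooling process. No uniqueness is needed here.

\begin{theo}\label{th:cool}
Let $f$ be a maximal solution with a datum satisfying (\ref{datum}).
\begin{itemize}
\item[(i)] Under {\bf H2}, $\EE(t)\to0$ as $t\to T_c$. Hence $f_t$ converges
narrowly to $\delta_0$.
\item[(ii)] For $t<T_c$,
\[
\EE(t)^{-1/2}\le M_1(\fin)^{-1}+2\int_0^t\alpha(\EE(s))\,ds .
\]
In particular $T_c=\infty$ if $\alpha$ is bounded near $0$.
\item[(iii)] Assume {\bf HN} and $\EE(t)\to0$. There is $t_0<T_c$ such that
$\EE(t_0)\le1$ and
\begin{equation}\label{selfsim}
M_p(f_t)\le C_p\,\EE(t)^{p/2}\qquad\hbox{for all }p\ge2,\ t\in[t_0,T_c),
\end{equation}
where $C_p$ depends only on $p$ and $\theta_0$.
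\item[(iv)] Assume {\bf HN}. Let $\Delta_0:(0,1]\to(0,\infty)$ be continuous,
let $m\ge0$ and $C_0>0$, and suppose that
\begin{equation}\label{up}
\Delta(\EE,u)\le C_0\,\Delta_0(\EE)\,\big(1+|u|/\sqrt\EE\big)^m
\qquad(\EE\le1,\ u\ne0).
\end{equation}
Then $T_c<\infty$ implies
\begin{equation}\label{crit}
\int_0^1\frac{dx}{\Delta_0(x)\,x^{3/2}}<\infty .
\end{equation}
Suppose in addition that {\bf H2} holds and that
\begin{equation}\label{low}
\Delta(\EE,u)\ge C_0^{-1}\Delta_0(\EE)\,\big(|u|/\sqrt\EE\big)^{-m}
\qquad(\EE\le1,\ |u|\ge\sqrt\EE).
\end{equation}
Then there are $c,C>0$, depending only on $\theta_0$, $m$ and $C_0$, such that
\begin{equation}\label{haff}
c\,\Delta_0(\EE)\,\EE^{3/2}\le-\frac{d\EE}{dt}\le C\,\Delta_0(\EE)\,\EE^{3/2}
\qquad\hbox{on }[t_0,T_c),
\end{equation}
and $T_c<\infty$ if and only if (\ref{crit}) holds.
\end{itemize}
\end{theo}

Integrating (\ref{haff}) gives the following laws. We write $\asymp$ for
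two-sided bounds which hold for $t$ close enough to $T_c$, with constants
independent of the datum.

\begin{cor}\label{cor}
Assume {\bf H2}, {\bf HN}, (\ref{up}) and (\ref{low}) with
$\Delta_0(\EE)=\EE^\delta$. For every datum satisfying (\ref{datum}),
$T_c<\infty$ if and only if $\delta<-1/2$, and
\[
\begin{array}{ll}
\EE(t)\asymp t^{-2/(1+2\delta)}&\hbox{if }\delta>-1/2,\\[1mm]
\log(1/\EE(t))\asymp t&\hbox{if }\delta=-1/2,\\[1mm]
\EE(t)\asymp(T_c-t)^{2/|1+2\delta|}&\hbox{if }\delta<-1/2 .
\end{array}
\]
\end{cor}

\begin{rems}\rm
1. The case $\delta=0$ gives Haff's law for every constant restitution
coefficient $e\in[0,1)$ and for sticky particles. If $\Delta$ is comparable to
$\min(|u|^\gamma,1)$, we take $\delta=\gamma/2$ and $m=\gamma$, and we get
$\EE(t)\asymp t^{-2/(1+\gamma)}$. Visco-elastic spheres correspond to
$\gamma=1/5$. The data may be singular measures, and no smallness of the
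inelasticity is required.

\smallskip
2. Point (i) of Theorem \ref{th:cool} is the statement expected in \cite{MMR}.
Points (ii) and (iv) contain both cases of \cite[Theorem 1.4 (iv)]{MMR}.

\smallskip
3. We do not decide whether {\bf HN} can be removed from (iv). Nor do we prove
convergence to a self-similar profile.
\end{rems}

\subsection{Plan of the paper}

Section \ref{sec:est} contains the moment and stability inequalities. In
Section \ref{sec:frozen} we solve the equation in which the energy entering the
rate is prescribed. Theorem \ref{th:cauchy} is proved in Section
\ref{sec:coupled}, Theorem \ref{th:sharp} in Section \ref{sec:sharp}, and
Theorem \ref{th:cool} in Section \ref{sec:cool}.

\section{Estimates on the collision operator}\label{sec:est}

In this section and the next we fix $T>0$, a compact interval
$I\subset(0,\infty)$ and $E\in C([0,T];I)$. We consider the non-coupled
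equation
\begin{equation}\label{frozen}
\partial_tf=Q_{E(t)}(f,f),\qquad f_0=\fin\in\PP_2 .
\end{equation}
Its solutions are defined as in Definition \ref{def}, with $E(s)$ in place of
$\EE(s)$ in (\ref{weak}) and with no condition of positive energy. They satisfy
the analogue of (\ref{energy}). A solution of (\ref{eq}) on $[0,T]$ solves
(\ref{frozen}) with $E=\EE$.

Constants $c,C>0$ depend only on $T$, on the exponents, on upper and lower
bounds for $\alpha$ and a lower bound for $\theta$ on $I$, and on an upper
bound for the initial energies. In particular they do not depend on $E$.

Since $|v'|^2+|v'_*|^2\le|v|^2+|v_*|^2$, every probability measure $f$ satisfies
\begin{equation}\label{Qbound}
\|Q_{E(t)}(f,f)\|_p\le C\|f\|_{p+1},\qquad\hbox{so that}\qquad
\|f_t-f_s\|_p\le C\int_s^t\|f_{t'}\|_{p+1}\,dt'
\end{equation}
along solutions. Test functions of growth $|v|^p$ are therefore admissible on
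every time interval on which the moments involved are integrable.

\subsection{Moment inequalities}

Put $\lambda=|\hat u+z|/2$ and $\lambda_*=|\hat u-z|/2$. Then
\begin{equation}\label{geom}
|v'-v_*|=\lambda|u|,\qquad|v'_*-v_*|=\lambda_*|u|,\qquad
\lambda^2+\lambda_*^2=\frac{1+|z|^2}2\le1,
\end{equation}
and consequently
\begin{equation}\label{geom2}
|v'|\le\lambda|v|+2|v_*|,\qquad|v'_*|\le\lambda_*|v|+2|v_*| .
\end{equation}
The first inequality below is of Povzner type. The second is the source of all
our lower bounds on the energy.

\begin{lem}\label{povzner}
For $p>2$ there are $c_p,C_p>0$, depending only on $p$, such that
\begin{equation}\label{pov}
|u|\,K_\EE(|\cdot|^p)\le-c_p\,\theta(\EE)\big(|v|^{p+1}+|v_*|^{p+1}\big)
+C_p\big(|v|^p|v_*|+|v||v_*|^p\big).
\end{equation}
Moreover,
\begin{equation}\label{first}
|u|\,K_\EE(|\cdot|)\ge-4\,|v|\,|v_*| .
\end{equation}
\end{lem}

\pf{Lemma \ref{povzner}}
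By symmetry we may assume $|v_*|\le|v|$. Let $x=\hat u\cdot z$. We have
\[
\max(\lambda,\lambda_*)^2=\frac{1+|z|^2+2|x|}4\le\frac{1+|x|}2\le1-\frac{1-x^2}4 .
\]
Hence
$\lambda^p+\lambda_*^p\le\max(\lambda,\lambda_*)^{p-2}\le1-c'_p(1-x^2)$, with
$c'_p=\frac14\min(1,\frac p2-1)$. By (\ref{geom2}),
\[
|v'|^p+|v'_*|^p\le(\lambda^p+\lambda_*^p)|v|^p+C'_p|v|^{p-1}|v_*| .
\]
Therefore
$K_\EE(|\cdot|^p)\le-c'_p\theta(\EE)|v|^p+C'_p|v|^{p-1}|v_*|$. We multiply by
$|u|$ and use $|v|-|v_*|\le|u|\le2|v|$ and $\theta\le1$. This gives (\ref{pov}).

Next, $|v'|+|v'_*|\ge|v+v_*|\ge|v|-|v_*|$, so that
$K_\EE(|\cdot|)\ge-2|v_*|$. Since $|u|\le2|v|$, (\ref{first}) follows.
\qed

Consider a solution of (\ref{frozen}), on an interval where all its moments are
bounded. Writing $M_p=M_p(f_t)$, $\alpha=\alpha(E(t))$ and
$\theta=\theta(E(t))$, we obtain for $p>2$
\begin{equation}\label{ode}
\frac{dM_p}{dt}\le\alpha\,\big(-c_p\,\theta\,M_{p+1}+C_p\,M_1M_p\big),\qquad
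\frac{dM_1}{dt}\ge-2\,\alpha\,M_1^2 .
\end{equation}
The inequality for $M_1$ only requires a bounded energy.

\subsection{Estimate on the difference of two solutions}

The next lemma is a version of the estimate of Di Blasio \cite{DiB} (see also
\cite{MW,LM,MMR}). We keep the damping term and we allow a source.

\begin{lem}\label{stab}
Let $p\ge2$ and $0\le s<t\le T$. Let $f$ and $g$ be paths of probability
measures which satisfy, on $[s,t]$ and in the sense of (\ref{weak}),
\[
\partial_tf=Q_E(f,f),\qquad\partial_tg=Q_E(g,g)+r .
\]
Put $h=f-g$ and $S=(f+g)/2$. Assume that $\|S_s\|_p<\infty$ and that
$\|S\|_{p+1}$ and $\|r\|_p$ are integrable on $[s,t]$. If $p=2$ and $r=0$, then
\begin{equation}\label{stab2}
\|h_t\|_2\le\|h_s\|_2+C\int_s^t\big(\|S\|_2\|h\|_1+\|S\|_3\|h\|_0\big).
\end{equation}
If $p>2$, then
\begin{equation}\label{stabp}
\|h_t\|_p+c\int_s^t\|h\|_{p+1}\le\|h_s\|_p
+\int_s^t\big(C\|S\|_{p+1}\|h\|_p+\|r\|_p\big).
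\end{equation}
\end{lem}

\pf{Lemma \ref{stab}}
Since $f\otimes f-g\otimes g=h\otimes S+S\otimes h$,
\begin{equation}\label{lin}
\langle Q_E(f,f)-Q_E(g,g),\varphi\rangle
=\alpha\iint|u|\,K_E\varphi\;h(dv)\,S(dv_*).
\end{equation}
Thus $\partial_th+a\,h=\nu-r$, where $a(v)=\alpha\int|u|\,S(dv_*)$ and
\[
\langle\nu,\varphi\rangle=\alpha\iint|u|\int_\BB(\varphi'+\varphi'_*-\varphi_*)\,
\beta(dz)\,h(dv)\,S(dv_*).
\]
Duhamel's formula gives $|h_t|\le\mu_t$, with
\[
\mu_t=\exp\Big(-\int_s^ta\Big)|h_s|
+\int_s^t\exp\Big(-\int_{t'}^ta\Big)\big(|\nu_{t'}|+|r_{t'}|\big)\,dt' .
\]
Let $k=1+|v|^p$. By Tonelli's theorem,
\[
\langle\mu_t,k\rangle+\int_s^t\langle\mu,ak\rangle
=\|h_s\|_p+\int_s^t\big(\|\nu\|_p+\|r\|_p\big).
\]
We bound $\mu$ from below by $|h|$ on the left-hand side, and we get
\[
\|h_t\|_p\le\|h_s\|_p+\int_s^t\Big(\alpha\iint|u|\,(K_Ek+2k_*)\,|h|(dv)\,S(dv_*)
+\|r\|_p\Big).
\]
We have $|u|k_*\le C(|v|k_*+1+|v_*|^{p+1})$. For $p=2$ we conclude by
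$K_Ek\le0$, and for $p>2$ by (\ref{pov}).
\qed

\section{The Cauchy problem for non-coupled collision rates}\label{sec:frozen}

\subsection{Existence, uniqueness and production of moments}

We first record a modulus of continuity at $t=0$. Suppose that a path of
probability measures satisfies the weak form of (\ref{frozen}) and
$\EE(f_t)\le\EE(\fin)$. Then $\|f_t-\fin\|_0\le Ct$ by (\ref{Qbound}), and
$\|f_t-\fin\|_2\le2\|(\fin-f_t)_+\|_2$. Since $(\fin-f_t)_+\le\fin$,
\begin{equation}\label{modulus}
\|f_t-\fin\|_2\le\omega(t):=\inf_{R>0}\Big\{C(1+R^2)\,t
+2\int_{|v|>R}(1+|v|^2)\,\fin(dv)\Big\},
\end{equation}
and $\omega(t)\to0$ as $t\to0$.

\begin{lem}\label{compact}
Let $E_n\to E$ in $C([0,T];I)$. Let $f^n$ solve (\ref{frozen}) for $E_n$, the
factor $|u|$ in the rate being possibly replaced by $\min(|u|,n)$. Assume that
$f^n_0\to\fin$ narrowly, that $\EE(f^n_t)\le\EE(\fin)$, and that
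$t\|f^n_t\|_3$ is bounded uniformly in $n$ and $t$. Then a subsequence
converges narrowly, for each $t$, to a solution $f$ of (\ref{frozen}), and
$\EE(f^n_t)\to\EE(f_t)$ for $t>0$.
\end{lem}

\pf{Lemma \ref{compact}}
The measures $f^n_t$ are tight and $\|f^n_t-f^n_s\|_0\le C|t-s|$, so Ascoli's
theorem gives a limit $f$. For $\varphi$ bounded and continuous, the function
$|u|K_\EE\varphi$ is continuous in $(\EE,v,v_*)$ and is $O(|u|)$. Since the
energies are bounded, we may pass to the limit in the weak form. It extends to
bounded Borel functions by the monotone class theorem. The bound on the third
moment gives the convergence of the energies. It also gives, by (\ref{Qbound}),
the continuity of $f$ for $t>0$. Continuity at $0$ follows from (\ref{modulus}).
\qed

In the next proposition, the production of moments is obtained as in
\cite{Des,Wen}, and the uniqueness argument is adapted from \cite{MW,LM}.

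\begin{prop}\label{wp}
For each $\fin\in\PP_2$, equation (\ref{frozen}) has a unique solution on
$[0,T]$. It satisfies
\begin{equation}\label{gen}
\|f_t\|_p\le C\,(t-s)^{q-p}\,\|f_s\|_q\qquad(2\le q\le p,\ \ 0\le s<t\le T).
\end{equation}
If $\fin\in L^1$, then $f_t\in L^1$ for all $t$.
\end{prop}

\pf{Proposition \ref{wp}}
We proceed in three steps.

\step{Step 1. Existence.}
Suppose first that $\fin$ has compact support. With the bounded factor
$\min(|u|,n)$ in place of $|u|$, the classical Picard iteration gives a solution
with all moments finite. By (\ref{pov}) it satisfies $M_p'\le CM_1M_p$ for
$p>2$, uniformly in $n$. Lemma \ref{compact} yields a solution of
(\ref{frozen}) with all moments bounded on $[0,T]$.

For this solution, (\ref{ode}) gives
$\frac d{dt}\|f\|_p\le-c\|f\|_{p+1}+C\|f\|_p$ for $p>2$. Together with the decay
of the energy, this proves (\ref{gen}) for $p=q$. For $p>q$ and $t\ge s$,
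H\"older's inequality then gives
\[
\|f_t\|_{p+1}\ge c\,\|f_t\|_p^{1+\frac1{p-q}}\,\|f_s\|_q^{-\frac1{p-q}} .
\]
Hence the derivative of $(\exp(-Ct)\|f_t\|_p)^{-1/(p-q)}$ is at least
$c\|f_s\|_q^{-1/(p-q)}$, and (\ref{gen}) follows.

For a general datum we use
\begin{equation}\label{trunc}
\fin^R={\bf 1}_{\{|v|\le R\}}\fin+\fin(\{|v|>R\})\,\delta_0 ,
\end{equation}
whose moments do not exceed those of $\fin$. We let $R\to\infty$ by Lemma
\ref{compact}. Estimate (\ref{gen}) passes to the limit, because all moments
converge at positive times.

\step{Step 2. Uniqueness.}
Let $f$ be any solution. For almost every $s>0$ we have $f_s\in\PP_3$. The
solution of Step 1 starting from $f_s$ at time $s$ then has a bounded third
moment, and it coincides with $f$ on $[s,T]$ by (\ref{stab2}) and Gronwall's
lemma. Letting $s\to0$ we get $\|f_t\|_3\le C/t$.

Let $g$ be another solution, with a possibly different datum. Put $h=f-g$ and
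$y(t)=\sup_{[0,t]}\|h\|_2$. By (\ref{lin}),
$\|h_t\|_0\le\|h_0\|_0+Ct\,y(t)$. We insert this bound and $\|S_t\|_3\le C/t$
in (\ref{stab2}). Gronwall's lemma gives, for all $s\in(0,T)$,
\begin{equation}\label{cont}
y(T)\le C\,\big(y(s)+\|h_0\|_0\log(T/s)\big).
\end{equation}
If $h_0=0$, then $y(s)\to0$ as $s\to0$, and $f=g$.

\step{Step 3. Absolute continuity.}
Let $\fin\in L^1$ and $|w|\le1$. The translate $g_t=f_t(\cdot-w)$ also solves
(\ref{frozen}). We have $y(s)\le\|h_0\|_2+C\omega(s)$, and $\|h_0\|_2\to0$ as
$w\to0$. We let $w\to0$ and then $s\to0$ in (\ref{cont}). This shows that
$\|f_t(\cdot-w)-f_t\|_0\to0$. Hence $f_t$ is the limit in total variation of its
mollifications, and $f_t\in L^1$.
\qed

\subsection{Data with a tail of order three}

\begin{lem}\label{tails}
If $\fin(\{|v|>R\})=O(R^{-3})$, the solution of (\ref{frozen}) satisfies
\[
\|f_t\|_{7/2}\le C\,t^{-1/2},\qquad\|f_t\|_5\le C\,t^{-2},
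\]
where $C$ also depends on $\fin$. If (\ref{tail}) holds, then
$\|f_t\|_{7/2}=o(t^{-1/2})$ as $t\to0$.
\end{lem}

\pf{Lemma \ref{tails}}
Let $g$ be the solution with the datum (\ref{trunc}), and $h=f-g$. Since
$\fin\in\PP_{11/4}$, (\ref{gen}) gives $\|f_t+g_t\|_{7/2}\le Ct^{-3/4}$,
uniformly in $R$. This bound is integrable. So (\ref{stabp}), with $p=5/2$ and
$s=0$, gives $\int_0^T\|h\|_{7/2}\le C\|h_0\|_{5/2}$. Using (\ref{gen}) with
$p=q=7/2$ for $f$ and for $g$, we get
\[
t\,\|f_t\|_{7/2}\le C\int_0^t\|f_s\|_{7/2}\,ds
\le C\,\|\fin-\fin^R\|_{5/2}+C\,t\,\|\fin^R\|_{7/2}.
\]
The two norms on the right are $O(R^{-1/2})$ and $O(R^{1/2})$ respectively.
Under (\ref{tail}) they are $o(R^{-1/2})$ and $o(R^{1/2})$. We choose $R=1/t$.
Finally $\|f_t\|_5\le Ct^{-3/2}\|f_{t/2}\|_{7/2}$ by (\ref{gen}).
\qed

\section{The Cauchy problem for coupled collision rates}\label{sec:coupled}

\subsection{Existence}\label{sec:exist}

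We follow the fixed point scheme of \cite{MMR}. Let $I=[\Ein/2,\Ein]$. Choose
$T\le1$ so small that $\omega(T)\le\Ein/2$, and put $X=C([0,T];I)$. For $E\in X$
let $f^E$ be the solution of (\ref{frozen}), and set
\[
\Phi(E)(t)=\EE(f^E_t).
\]

\begin{lem}\label{schauder}
The map $\Phi$ sends $X$ into $X$. Every non-empty closed convex set
$X'\subset X$ with $\Phi(X')\subset X'$ contains the energy of a solution of
(\ref{eq}) on $[0,T]$.
\end{lem}

\pf{Lemma \ref{schauder}}
By (\ref{modulus}), $0\le\Ein-\Phi(E)(t)\le\omega(t)$. By (\ref{gen}),
$|\Phi(E)'(t)|\le C/t$. So $\Phi(X)$ is a relatively compact subset of $X$. The
map $\Phi$ is continuous by Lemma \ref{compact} and the uniqueness in
Proposition \ref{wp}. Schauder's theorem gives a fixed point $E\in X'$, and
$f^E$ solves (\ref{eq}).
\qed

\pf{Theorem \ref{th:cauchy} (i) and (ii)}
Lemma \ref{schauder} gives a local solution. By Zorn's lemma every solution
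extends to a maximal one. Suppose that $T_c<\infty$ and that $\EE(t)$ has a
positive limit at $T_c$. Then $\EE$ extends continuously to $[0,T_c]$, and so
does $f$, by Proposition \ref{wp} with $E=\EE$. Lemma \ref{schauder} continues
$f$ beyond $T_c$, a contradiction. The other statements of (i) follow from
Proposition \ref{wp}, and so does uniqueness in (ii).

For any solution, the second inequality of (\ref{ode}) reads
$(1/M_1)'\le2\alpha$. Since $M_1\le\sqrt\EE$, we get
\begin{equation}\label{lower}
\EE(t)^{-1/2}\le M_1(f_t)^{-1}\le M_1(\fin)^{-1}+2\int_0^t\alpha(\EE(s))\,ds .
\end{equation}
For a constant $\alpha$ this shows that $T_c=\infty$.
\qed

\subsection{Comparison at equal energy}\label{sec:uniq}

\pf{Theorem \ref{th:cauchy} (iii)}
Let $f$ and $g$ be two maximal solutions with the datum $\fin$. Denote their
energies by $\EE_f,\EE_g$ and their dissipations by $D_f,D_g$. At positive
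times all moments are finite, so that (\ref{tail}) holds again. By continuity it
is therefore enough to prove that $f=g$ on some interval $[0,T]$, $T>0$.
Constants may now depend on $f$ and $g$. We apply {\bf HU} with $\EE_0=\Ein$.

\step{Step 1. Alternative (b).}
For small $t$, (\ref{energy}) gives
\[
0\le\Ein-\EE_f(t)\le C\int_0^t\big(\Ein-\EE_f(s)\big)\,\|f_s\|_3\,ds .
\]
By Lemma \ref{tails}, $\|f_s\|_3$ is integrable near $0$. Hence $\EE_f=\Ein$ on
some interval $[0,T]$, and likewise $\EE_g=\Ein$. Both $f$ and $g$ solve
(\ref{frozen}) with $E=\Ein$, so they coincide.

\step{Step 2. Alternative (a): the change of time.}
The integrand of $D_\EE(\mu)$ is continuous and non-negative. So
$(\EE,\mu)\mapsto D_\EE(\mu)$ is lower semicontinuous for narrow convergence. It
is positive at $(\Ein,\fin)$, because $\fin$ is not a Dirac mass. Hence there are
$T,d>0$ such that $D_f,D_g\ge d$ on $(0,T]$. The functions $D_f$ and $D_g$ are
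continuous on $(0,T]$, by (\ref{Qbound}) and (\ref{gen}). Exchanging $f$ and $g$
if necessary, we assume $\EE_f(T)\ge\EE_g(T)$, and we define
\[
\tau=\EE_g^{-1}\circ\EE_f:[0,T]\to[0,T],\qquad
\tilde g_t=g_{\tau(t)},\qquad\tilde D=D_g\circ\tau .
\]
Then $\tau(0)=0$, $\tau$ is $C^1$ on $(0,T]$, and $\tau'=D_f/\tilde D$. With
$E=\EE_f$ we have
\[
\partial_tf=Q_E(f,f),\qquad\partial_t\tilde g=Q_E(\tilde g,\tilde g)+r,\qquad
r=\frac{D_f-\tilde D}{\tilde D}\,Q_E(\tilde g,\tilde g).
\]
The same operator appears in both equations. Moreover $D_f=D_E(f)$ and
$\tilde D=D_E(\tilde g)$ are values of the same functional.

By Lemma \ref{tails}, $D_f(t)+D_g(t)\le Ct^{-1/2}$. The number
$\Ein-\EE_f(t)=\Ein-\EE_g(\tau(t))$ therefore lies between $d\,t$ and
$Ct^{1/2}$, and also between $d\,\tau(t)$ and $C\tau(t)^{1/2}$. Thus
\begin{equation}\label{tau}
c\,t^2\le\tau(t)\le C\,t^{1/2}.
\end{equation}
Put $h=f-\tilde g$. We compare both terms with $\fin$, using (\ref{Qbound}) and
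Lemma \ref{tails}. This gives
\begin{equation}\label{flat}
\|h_t\|_{5/2}\le C\big(t^{1/2}+\tau(t)^{1/2}\big)\le C\,t^{1/4}.
\end{equation}

\step{Step 3. Alternative (a): the Gronwall estimate.}
Write $F=\|f_t\|_{7/2}\ge1$ and $G=\|\tilde g_t\|_{7/2}\ge1$. Since
$\Delta\le\alpha/4$,
\[
|D_f-\tilde D|\le C\big(\|h\|_3+\|f+\tilde g\|_3\|h\|_0\big)
\le C\|h\|_{5/2}^{1/2}\|h\|_{7/2}^{1/2}+C(F+G)\|h\|_{5/2}.
\]
Also $\|Q_E(\tilde g,\tilde g)\|_{5/2}\le CG$. Let $c$ be the constant of
(\ref{stabp}) for $p=5/2$. Young's inequality gives
\[
\|r\|_{5/2}\le c\,\|h\|_{7/2}
+C\Big(\frac{G^2}{\tilde D^2}+\frac{(F+G)G}{\tilde D}\Big)\|h\|_{5/2}.
\]
We have $d\le\tilde D\le CG$ and $1/\tilde D\le\tau'/d$. Hence
\[
F+G+\frac{G^2}{\tilde D^2}+\frac{(F+G)G}{\tilde D}
\le C\Big(F^2+\frac{G^2}{\tilde D}\Big)\le C\big(F^2+G^2\tau'\big).
\]
In (\ref{stabp}) the damping term absorbs $c\|h\|_{7/2}$. For $0<s<t\le T$,
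Gronwall's lemma yields
\[
\|h_t\|_{5/2}\le\|h_s\|_{5/2}\,
\exp\Big(C\int_s^T\|f_{t'}\|_{7/2}^2\,dt'
+C\int_{\tau(s)}^T\|g_{t'}\|_{7/2}^2\,dt'\Big).
\]
By (\ref{tail}) and Lemma \ref{tails}, both integrands are $o(1/t')$. In view of
(\ref{tau}), the argument of the exponential is $o(\log(1/s))$ as $s\to0$. By
(\ref{flat}) the right-hand side is at most $s^{1/4-o(1)}$, so $h=0$. Then
$D_f=\tilde D$, hence $\tau(t)=t$, and $f=g$ on $[0,T]$.
\qed

\subsection{Scale invariant rates and data of finite energy}

Assume {\bf HS}. Let $k=1+|v|^2$, fix $\kappa_0\in(0,1/2]$, and put
$A=2/\kappa_0$. For a locally Lipschitz function $\varphi$ we denote by
\[
|\nabla\varphi|(v)=\limsup_{\bar v\to v}
\frac{|\varphi(\bar v)-\varphi(v)|}{|\bar v-v|}
\]
its slope. Let $\FF$ be the set of such functions which satisfy $|\varphi|\le k$
and $|\nabla\varphi|\le A(1+|v|)$ everywhere. We set
\[
\Nn(h)=\sup_{\varphi\in\FF}\langle h,\varphi\rangle\le\|h\|_2 .
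\]
This is a norm, and $|v|^2\in\FF$.

\begin{lem}\label{dual}
Let $S\in\PP_3$ have zero mean. Let $\EE\in I$ be such that
$\kappa:=2\Delta(\EE)/\alpha(\EE)\ge\kappa_0$. For $\varphi\in\FF$ put
\[
\LL\varphi(v)=\alpha(\EE)\int|u|\,K_\EE\varphi(v,v_*)\,S(dv_*),\qquad
a(v)=\alpha(\EE)\int|u|\,S(dv_*).
\]
Then $\psi=\varphi+\eps\LL\varphi$ is locally Lipschitz for $\eps>0$. At each
point where $\eps a(v)\le1$,
\[
|\psi|\le(1+C\eps\|S\|_3)\,k,\qquad
|\nabla\psi|\le(1+C\eps\|S\|_3)\,A\,(1+|v|),
\]
where $C$ depends only on $\sup_I\alpha$.
\end{lem}

\pf{Lemma \ref{dual}}
We write
\[
\psi=(1-\eps a)\,\varphi+\eps\alpha\int|u|\,W\,S(dv_*),\qquad
W=\int_\BB(\varphi'+\varphi'_*-\varphi_*)\,\beta(dz).
\]
Since $|W|\le k+2k_*$, we get
$|\psi|\le k+2\eps\alpha\int|u|k_*\,S(dv_*)$. This is the first bound.

Fix $v_*$, let $v,\bar v\ne v_*$, and put $\bar u=\bar v-v_*$. Let $\mathcal R$
be the rotation, in a plane containing $u$ and $\bar u$, which maps $\hat u$ to
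$\bar u/|\bar u|$. The similarity $P=(|\bar u|/|u|)\mathcal R$ satisfies
$\|P-{\rm Id}\|=|\bar v-v|/|u|$. If $z$ has law $\beta(\EE,u;\cdot)$, then
$\mathcal Rz$ has law $\beta(\EE,\bar u;\cdot)$. The outcomes of the collision
of $\bar v$ and $v_*$ with parameter $\mathcal Rz$ satisfy
\[
\bar v'-v_*=P(v'-v_*),\qquad\bar v'_*-v_*=P(v'_*-v_*).
\]
By (\ref{geom}), $|\bar v'-v'|\le\lambda|\bar v-v|$ and
$|\bar v'_*-v'_*|\le\lambda_*|\bar v-v|$. It follows that $|u|W$ is locally
Lipschitz in $v$, with a constant $O(k_*)$. Hence $\psi$ is locally Lipschitz.
Using (\ref{geom2}) and $\int(\lambda^2+\lambda_*^2)\,\beta(dz)=1-\kappa$, we find
\[
|\nabla_vW|\le A\int_\BB\big(\lambda(1+|v'|)+\lambda_*(1+|v'_*|)\big)\,\beta(dz)
\le A\big((1-\kappa)|v|+2+4|v_*|\big).
\]
At $v=v_*$ the slope of $|u|W$ is simply bounded by $k+2k_*$. Since
$|\nabla a|\le\alpha$, we obtain
\[
|\nabla\psi|\le A(1+|v|)+\eps\alpha\int\Big(2k+2k_*-A\kappa|u||v|
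+A|u|(1+4|v_*|)\Big)S(dv_*).
\]
Jensen's inequality gives $\int|u|\,S(dv_*)\ge|v|$. Since $A\kappa\ge2$, the
negative term absorbs the term $2|v|^2$ contained in $2k$. The remaining terms
are bounded by $CA(1+|v|)\|S\|_2$.
\qed

\pf{Theorem \ref{th:cauchy} (iv)}
Let $f,g$ be two solutions with the same datum. Since {\bf HS} implies
{\bf HU}, point (iii) applies from any positive time on. So it suffices to show
that $f=g$ on some interval $[0,T]$.

Suppose that $\Delta(\Ein)=0$ and $\fin\in\PP_q$ with $2<q\le3$. Then
$\|f_t\|_3\le Ct^{q-3}$ by (\ref{gen}), and likewise for $g$. Step 1 of
Subsection \ref{sec:uniq} applies without change.

Suppose now that $\Delta(\Ein)>0$. Choose $T$ and $\kappa_0$ such that
$2\Delta/\alpha\ge\kappa_0$ at the energies $\EE_f(t)$ and $\EE_g(t)$, $t\le T$.
Put $h=f-g$ and $S=(f+g)/2$. By Jensen's inequality
$D_f\ge\Delta(\EE_f)M_3(f)$, and likewise for $g$. So (\ref{energy}) gives
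\begin{equation}\label{int3}
\int_0^T\|S_t\|_3\,dt<\infty .
\end{equation}
Let $\LL_t$ be the operator of Lemma \ref{dual} associated with $S_t$ and
$\EE_f(t)$. By (\ref{lin}),
\[
\frac d{dt}\langle h,\varphi\rangle=\langle h,\LL_t\varphi\rangle
+\langle r,\varphi\rangle,\qquad r=Q_{\EE_f}(g,g)-Q_{\EE_g}(g,g).
\]
For $\varphi\in\FF$, the function
$z\mapsto\varphi'+\varphi'_*-\varphi-\varphi_*$ and its Lipschitz constant are
bounded by $CA(k+k_*)$. Hence, by {\bf HS},
\[
|\langle r,\varphi\rangle|\le C\|g\|_3\,|\EE_f-\EE_g|\le C\|S\|_3\,\Nn(h).
\]

Fix $t\in(0,T)$. Near $t$ all moments are bounded, and $h$ is Lipschitz in time
for $\|\cdot\|_3$. Moreover $|\LL_s\varphi|\le C(1+|v|^3)$. Therefore, uniformly
in $\varphi\in\FF$,
\[
\langle h_{t+\eps},\varphi\rangle=\frac1\eps\int_t^{t+\eps}
\langle h_t,\varphi+\eps\LL_s\varphi\rangle\,ds
+\int_t^{t+\eps}\langle r_s,\varphi\rangle\,ds+O(\eps^2).
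\]
Let $\pi$ be the projection onto the closed ball of radius $\eps^{-1/2}$. For
small $\eps$ we have $\eps a\le1$ on this ball. Since $\pi$ is $1$-Lipschitz and
$|\pi v|\le|v|$, Lemma \ref{dual} gives
\[
(\varphi+\eps\LL_s\varphi)\circ\pi\in(1+C\eps\|S_s\|_3)\,\FF .
\]
Composing the test function with $\pi$ produces an error of at most
\[
C\int_{|v|>\eps^{-1/2}}(1+|v|^3)\,|h_t|(dv)\le C\eps^2\|h_t\|_7 .
\]
We take the supremum over $\varphi$ and let $\eps\to0$. The locally Lipschitz
function $t\mapsto\Nn(h_t)$ thus satisfies
\[
\frac d{dt}\Nn(h_t)\le C\,\|S_t\|_3\,\Nn(h_t)\qquad\hbox{a.e. on }(0,T).
\]
It tends to $0$ as $t\to0$. By (\ref{int3}) it vanishes on $[0,T]$.
\qed

\section{Examples of non-uniqueness}\label{sec:sharp}

The rates of this section are isotropic. So the constants of Section
\ref{sec:frozen}, for $T\le1$, depend only on $N$ and $\fin$, and not on the
restitution coefficient. We use the set $X$ and the map $\Phi$ of Subsection
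\ref{sec:exist}. For $E\in X$ we write $f=f^E$ and
\[
y(t)=\Ein-E(t),\qquad
\tilde y(t)=\Ein-\Phi(E)(t)=\int_0^tD_{E(s)}(f_s)\,ds .
\]
By Lemma \ref{schauder}, it suffices to find two disjoint non-empty closed
convex subsets of $X$ which are invariant under $\Phi$.

\subsection{A smooth dissipative rate}

In this example, collisions with large relative velocity become strongly
inelastic once some energy has been lost. A solution which loses energy quickly
still has many fast particles at that moment, and it keeps losing energy
quickly. In a slow solution these particles have already been slowed down by
nearly elastic collisions.

\pf{Theorem \ref{th:sharp} (i)}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. For $\ell,\eta\in(0,1/4)$ to be chosen, define $e$ by
\[
1-e(\EE,u)^2=\frac\eta{\sqrt{1+|u|^2}}
+\frac12\,\chi\Big(\frac{(\Ein-\EE)\,|u|}\ell\Big).
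\]
Then $e$ is smooth and takes its values in $[1/2,1)$. We take
$T\le\min(\ell,\Ein/2,\Ein^{-1/2})$.

\step{Step 1. A fast solution.}
Let $X_1=\{E\in X:\ y(t)\ge t\hbox{ on }[0,T]\}$ and $E\in X_1$. The gain term is
non-negative, and the collision frequency is at most $|v|+\sqrt{\Ein}$. Hence
\[
f_t\ge\exp\big(-t(|v|+\sqrt{\Ein})\big)\,\fin\ge\fin/8
\qquad\hbox{on }\{|v|\le1/t\}.
\]
Suppose that $|v_*|\le1$ and $4\ell/t\le|v|\le1/t$. Then $|v|\ge4$ and
$|u|\ge|v|/2\ge2\ell/t$. So $y(t)|u|/\ell\ge2$ and $\Delta(E(t),u)\ge1/16$. It
follows that
\[
D_{E(t)}(f_t)\ge c\int_{4\ell/t\le|v|\le1/t}|v|^3\fin\,dv
\ge c'\log\frac1{4\ell},
\]
where $c,c'>0$ depend only on $N$. We fix $\ell$ such that the right-hand side
is at least $1$. Then $\tilde y(t)\ge t$, that is $\Phi(X_1)\subset X_1$. This
holds for every $\eta$.

\step{Step 2. A slow solution.}
For $\zeta\in(0,1)$ let
$X_2=\{E\in X:\ y(t)\le\zeta t\hbox{ on }[0,T]\}$, and let $E\in X_2$. Since
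$\chi(x)\le x^2$, Lemma \ref{tails} gives
\[
D_{E(t)}(f_t)\le C\eta+C\,\frac{\zeta^2t^2}{\ell^2}\,\|f_t\|_5
\le C_1\Big(\eta+\frac{\zeta^2}{\ell^2}\Big),
\]
where $C_1$ depends only on $N$. We choose $\zeta$ such that
$C_1\zeta/\ell^2\le1/2$, and then $\eta$ such that $C_1\eta\le\zeta/2$. Then
$\tilde y(t)\le\zeta t$, that is $\Phi(X_2)\subset X_2$.

The sets $X_1$ and $X_2$ are non-empty, closed, convex and disjoint.
\qed

\subsection{A Lipschitz rate which is initially elastic}

\pf{Theorem \ref{th:sharp} (ii)}
We take
\[
\fin=c\,(2+|v|)^{-N-2}\big(\log(2+|v|)\big)^{-6/5},\qquad
1-e(\EE)^2=\min\big\{(\Ein-\EE)_+,\,1/2\big\},
\]
where $c$ normalizes the mass. The energy is finite and $e$ is Lipschitz. For
large $R$,
\[
\Gamma(R):=\int(|v|^2-R^2)_+\,\fin\,dv\ge c'(\log R)^{-1/5}\ge(\log R)^{-1/4}.
\]
The constant function $E=\Ein$ is a fixed point of $\Phi$, since the
corresponding collisions are elastic. We show that
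\[
X_3=\big\{E\in X:\ y(t)\ge1/\log(1/t)\hbox{ on }(0,T]\big\}
\]
is invariant if $T$ is small. This gives a second solution.

Let $\psi_R=\min(|v|^2,R^2)$. If $|v|^2+|v_*|^2\le R^2$, then
$K_\EE\psi_R\le0$. Otherwise
$|u|K_\EE\psi_R\le2R^2|u|\le CR(|v|^2+|v_*|^2)$. Hence
$\langle f_s,\psi_R\rangle\le\langle\fin,\psi_R\rangle+CRs$. Since
$|v|^2=\psi_R+(|v|^2-R^2)_+$, we obtain
\begin{equation}\label{M3low}
M_3(f_s)\ge R\int(|v|^2-R^2)_+\,f_s(dv)
\ge R\,\big(\Gamma(R)-\tilde y(s)-CRs\big).
\end{equation}

Let $E\in X_3$. Suppose that $\tilde y(t)<1/L$ for some $t\in(0,T]$, where
$L=\log(1/t)$. For $s\in[t^2,t]$ we choose $R=L^{-1/3}/s$. This number is large
if $T$ is small, and $\log R\le2L$. As $\tilde y$ is non-decreasing,
(\ref{M3low}) gives for small $T$
\[
M_3(f_s)\ge\frac{L^{-1/3}}s\Big((2L)^{-1/4}-L^{-1}-CL^{-1/3}\Big)
\ge\frac{L^{-2/3}}s .
\]
On the other hand $y(s)\ge1/(2L)$, so that $\Delta(E(s))\ge1/(16L)$. By Jensen's
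inequality $D_{E(s)}(f_s)\ge\Delta(E(s))M_3(f_s)$. Therefore
\[
\tilde y(t)\ge\frac{L^{-5/3}}{16}\int_{t^2}^t\frac{ds}s=\frac{L^{-2/3}}{16}.
\]
This exceeds $1/L$ if $T$ is small, a contradiction. Hence
$\Phi(X_3)\subset X_3$.
\qed

\section{The cooling process}\label{sec:cool}

In this section $f$ is a maximal solution of (\ref{eq}), and
$D(t)=D_{\EE(t)}(f_t)$. All moments are locally bounded on $(0,T_c)$. So
(\ref{ode}) holds there, and $\EE$ is $C^1$ with $\EE'=-D$. Point (ii) of
Theorem \ref{th:cool} is inequality (\ref{lower}).

\subsection{Convergence of the energy to zero}

\pf{Theorem \ref{th:cool} (i)}
Suppose that $\EE(t)\to\EE_\infty>0$. Then $T_c=\infty$, and $\EE(t)$ stays in a
compact subset of $(0,\infty)$. By (\ref{ode}) and $M_4\ge M_3^{4/3}$, we have
$M_3'\le-cM_3^{4/3}+CM_3$. So $M_3$ is bounded on $[1,\infty)$.

Since $D$ is integrable, there are times $t_n\to\infty$ such that $D(t_n)\to0$
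and $f_{t_n}$ converges narrowly to a probability measure $\mu$. By the bound on
$M_3$, $\mu$ has zero mean and energy $\EE_\infty$. By lower semicontinuity,
$D_{\EE_\infty}(\mu)=0$. Then {\bf H2} forces $\mu$ to be a Dirac mass, so that
$\mu=\delta_0$. This contradicts $\EE_\infty>0$.
\qed

\subsection{Moments on the self-similar scale}

\pf{Theorem \ref{th:cool} (iii)}
Let $t_1>0$ be such that $\EE(t_1)\le1$. Fix $p>2$, and put
\[
w=\big(M_1^p/M_p\big)^{1/(p-1)} .
\]
H\"older's inequality $M_p^p\le M_1M_{p+1}^{p-1}$ reads
$M_{p+1}/M_p\ge M_1/w$. The two inequalities (\ref{ode}) give, for almost every
$t\ge t_1$,
\[
(p-1)\,\frac{w'}w=p\,\frac{M_1'}{M_1}-\frac{M_p'}{M_p}
\ge\alpha M_1\Big(\frac{c_p\theta_0}w-C_p-2p\Big).
\]
In other words $w'\ge\alpha M_1(c-Cw)$, where $c,C>0$ depend only on $p$ and
$\theta_0$. Hence
\[
w(t)\ge\frac cC\Big(1-\exp\big(-C\Sigma(t)\big)\Big),\qquad
\Sigma(t):=\int_{t_1}^t\alpha M_1\,ds .
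\]
The second inequality of (\ref{ode}) also gives
\[
2\,\Sigma(t)\ge\log\frac{M_1(f_{t_1})}{M_1(f_t)} ,
\]
which tends to infinity as $t\to T_c$, because $M_1\le\sqrt\EE\to0$. We define
$t_0$ by $\Sigma(t_0)=1$. This time does not depend on $p$. For $t\ge t_0$, $w$
is bounded below by a positive constant depending only on $p$ and $\theta_0$.
Since $M_p=w^{1-p}M_1^p\le w^{1-p}\EE^{p/2}$, this proves (\ref{selfsim}).
\qed

\subsection{The cooling law and the cooling time}

\pf{Theorem \ref{th:cool} (iv)}
If $T_c<\infty$, or if {\bf H2} holds, then $\EE(t)\to0$ and (\ref{selfsim})
applies. Fix $t\ge t_0$ and put $\rho=|u|/\sqrt{\EE(t)}$. We denote by
$[\,\cdot\,]$ the mean with respect to $f_t\otimes f_t$. Then $[\rho^2]=2$, and
$[(1+\rho)^{3+m}]\le C$ by (\ref{selfsim}).

From (\ref{up}) we get
\[
D\le C_0\,\Delta_0(\EE)\,\EE^{3/2}\,[\rho^3(1+\rho)^m]
\le C\,\Delta_0(\EE)\,\EE^{3/2},
\]
which is the upper bound in (\ref{haff}). It implies
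\[
\int_{\EE(t)}^{\EE(t_0)}\frac{dx}{\Delta_0(x)\,x^{3/2}}\le C\,(t-t_0).
\]
If $T_c<\infty$, we let $t\to T_c$ and obtain (\ref{crit}).

Assume now {\bf H2} and (\ref{low}). Since $[\rho^2]=2$, we have
$[\rho^2{\bf 1}_{\rho\ge1}]\ge1$. The Cauchy--Schwarz inequality gives
\[
1\le[\rho^{3-m}{\bf 1}_{\rho\ge1}]\;[\rho^{1+m}]
\le C\,[\rho^{3-m}{\bf 1}_{\rho\ge1}].
\]
Consequently
\[
D\ge C_0^{-1}\Delta_0(\EE)\,\EE^{3/2}\,[\rho^{3-m}{\bf 1}_{\rho\ge1}]
\ge c\,\Delta_0(\EE)\,\EE^{3/2}.
\]
This is the lower bound in (\ref{haff}). It implies
\[
c\,(t-t_0)\le\int_0^{\EE(t_0)}\frac{dx}{\Delta_0(x)\,x^{3/2}}
\qquad\hbox{for all }t\in[t_0,T_c),
\]
so that (\ref{crit}) forces $T_c<\infty$.
\qed

\end{document}
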